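\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cyclic Deficiency Modules]{Cyclic Deficiency Modules and the Small Cohen--Macaulay Conjecture}
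\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie proved that a $d$-dimensional local ring $A$ with a dualizing complex has a maximal Cohen--Macaulay module if $\depth A=d-1$ and $K^{d-1}(A)$ is cyclic. We determine what happens in every other depth. The hypothesis on $\depth A$ can be weakened to $\depth K^i(A)\geq i-1$ for $2\leq i\leq d-2$, and each of these bounds is sharp: for $2\leq t\leq d-2$ we construct a complete local domain without maximal Cohen--Macaulay modules whose only nonzero deficiency module below the top is a cyclic module $K^t(A)$ of depth $t-2$. We also prove a counterpart of Xie's theorem with the canonical module in place of the ring. It gives new cases of the small Cohen--Macaulay conjecture in every depth $2\leq t\leq d-2$ and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Hochster's small Cohen--Macaulay conjecture \cite{Hochster} predicts that a complete local domain has a nonzero finitely generated module whose depth is the dimension of the ring. In equal characteristic zero it has recently been disproved. Anghel \cite{Anghel} found section rings with no graded module of this kind, and the obstruction was carried to complete local rings in \cite{Chen,OpenAI,Survey,AC}. It is therefore natural to ask how close to Cohen--Macaulay a ring must be for the conjecture to hold.

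For a local ring $A$ of dimension $d$, the failure of the Cohen--Macaulay property is measured by the deficiency modules $K^0(A),\dots,K^{d-1}(A)$. Shimomoto and Tavanfar \cite[Thm.~3.2]{ST} constructed maximal Cohen--Macaulay modules over $3$-dimensional quasi-Gorenstein rings with $K^2(A)$ of length one, and over their quasi-Gorenstein deformations. Xie \cite[Thm.~1.1]{Xie} then showed that every local ring with a dualizing complex has such a module, provided that $\depth A=d-1$ and $K^{d-1}(A)$ is cyclic. Thus a single cyclic deficiency module is harmless when it occurs in degree $d-1$. Our main result extends Xie's theorem to rings of smaller depth and settles the same question in all the other degrees.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item Let $A$ be a local ring of dimension $d$ with a dualizing complex. If $K^{d-1}(A)$ is cyclic and
\[
\depth K^i(A)\geq i-1\qquad\text{for }2\leq i\leq d-2,
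\]
then $A$ has a maximal Cohen--Macaulay module.
\item Let $2\leq t\leq d-2$. There is a complete local domain $A\supset\C$ of dimension $d$ with no maximal Cohen--Macaulay module, such that $K^i(A)=0$ for $i\neq t,d$ and $K^t(A)$ is cyclic of depth $t-2$.
\end{enumerate}
\end{theorem}

Xie's theorem is the case of (1) in which $K^i(A)=0$ for all $i\leq d-2$. By (2), none of the bounds in (1) can be lowered, even when $\bigoplus_{i<d}K^i(A)$ is cyclic. Since (1) imposes no condition on $K^0(A)$ and $K^1(A)$, the two parts give the following classification.

\begin{corollary}
Let $\Theta\subseteq\{0,\dots,d-1\}$. Consider the $d$-dimensional local rings $A$ with a dualizing complex such that $K^i(A)$ is cyclic for $i\in\Theta$ and zero for all other $i<d$. All these rings have maximal Cohen--Macaulay modules if and only if $\Theta\subseteq\{0,1,d-1\}$. The same is true if one considers only complete local domains.
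\end{corollary}

There is nevertheless an existence theorem in the borderline case $\depth K^t(A)=t-2$. To obtain it, one imposes Xie's hypotheses on the canonical module $\omega_A$.

\begin{theorem}\label{canonical}
Let $A$ be a complete local ring of dimension $d$ which is a domain or contains a field. Suppose that $\depth\omega_A\geq d-1$ and that $K^{d-1}(\omega_A)$ is cyclic. If $\mathbb Q\subset A$, or if $\dim K^{d-1}(\omega_A)\leq d-4$, then $A$ has a maximal Cohen--Macaulay module.
\end{theorem}

\begin{corollary}\label{borderline}
Let $(A,\m)$ be a complete local ring of dimension $d$ which is a domain or contains a field. Let $2\leq t\leq d-2$, and suppose that $K^i(A)=0$ for $i\neq t,d$. If $\depth K^t(A)\geq t-2$ and $K^{t-2}(K^t(A))$ is cyclic, then $A$ has a maximal Cohen--Macaulay module. In particular, this holds if $K^t(A)\cong A/I$ with $A/I$ Gorenstein of dimension $t-2$, or if $t=2$ and $H^2_\m(A)$ is cyclic.
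\end{corollary}

So for a complete local domain of dimension $d\geq4$ with local cohomology only in degrees $2$ and $d$, cyclicity of $H^2_\m(A)$ implies the conjecture, while cyclicity of its Matlis dual does not.

The proof of Theorem \ref{main}(1) is a short adaptation of Xie's cone and transposition argument, which we apply to a truncation of the dualizing complex. Depth conditions on deficiency modules are familiar from the study of Cohen--Macaulay canonical modules; see \cite{Schenzel}. For Theorem \ref{canonical} we twist $\omega_A$ by a formal family of line bundles on its Cohen--Macaulay locus. This combines the deformation theory behind the local Picard scheme \cite{Boutot} with the first-order argument for generic vanishing of Green and Lazarsfeld \cite{GL}.

Most of the work lies in Theorem \ref{main}(2). We begin, as in \cite{Anghel,Survey}, with the cone over $Z\times\PP^c$, where $Z$ is a surface of large signature. For suitable Kodaira fibrations $Z$, pinching along a divisor removes all the deficiency modules except $K^2$. The resulting ring $R$ is not normal, and the known obstructions, which concern normal section rings, do not apply to it. Proposition \ref{obstruction} extends them to this setting. We then construct a $2$-dimensional Cohen--Macaulay quotient of $R$ into whose top local cohomology $H^2_\m(R)$ embeds. Its canonical module gives a quadratic extension of $R$ with cyclic $K^2$.

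\subsection*{Notation}
Local rings are Noetherian, and maximal Cohen--Macaulay modules are nonzero and finitely generated. The zero module is cyclic and has infinite depth. We use the shift $X[1]^n=X^{n+1}$, which is opposite to that of \cite{Xie}. A dualizing complex $D_A$ of a $d$-dimensional local ring $(A,\m)$ is normalized so that its lowest cohomology is $H^0(D_A)=\omega_A$. We put
\[
X^\dagger=\mathbf R\!\Hom_A(X,D_A),\qquad K^i(M)=H^{d-i}(M^\dagger).
\]
For a finitely generated module $M$, the Matlis dual of $K^i(M)$ is $H^i_\m(M)$, and $\dim K^i(M)\leq i$. We write $D^{\leq n}$ and $D^{\geq n}$ for the complexes with bounded, finitely generated cohomology lying in the indicated degrees.

For a smooth complex projective surface $Y$, the signature is $\sigma(Y)=K_Y^2-8\chi(\OO_Y)=\frac13(c_1^2-2c_2)$. A hat on a graded ring denotes completion at the homogeneous maximal ideal. The completion of a graded domain is a domain, as one sees from initial forms.

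\section{The Cone Construction in Arbitrary Depth}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Consider the truncation triangle
\[
W\xrightarrow{\ j\ }D_A\longrightarrow T\longrightarrow W[1],
\qquad W=\tau^{\leq1}D_A,\quad T=\tau^{\geq2}D_A,
\]
and set $B=W^\dagger$. The complex $T$ is an iterated extension of the complexes $K^i(A)[i-d]$ with $0\leq i\leq d-2$. The dual of $K^i(A)[i-d]$ has cohomology in degrees at most $i-\depth K^i(A)$. This number is at most $1$, by hypothesis if $i\geq2$ and trivially if $i\leq 1$. Hence $T^\dagger\in D^{\leq1}$, and the triangle
\[
T^\dagger\longrightarrow A\xrightarrow{\ j^\dagger\ }B\longrightarrow T^\dagger[1]
\]
shows that $B\in D^{\leq0}$.

Let $\epsilon\colon A\to W[1]$ correspond to a generator of $H^1(W)=K^{d-1}(A)$. We suppress shifts of morphisms and signs. Dualizing gives $\epsilon^\dagger\colon B\to D_A[1]$. Since $T[1]\in D^{\geq1}$, we have $\Hom(B,T[1])=0$. So there is a morphism
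\[
f\colon B\longrightarrow W[1]\qquad\text{with}\qquad jf=\epsilon^\dagger .
\]
Its dual $f^\dagger$ is again a morphism $B\to W[1]$, and
\[
f^\dagger j^\dagger=\epsilon,\qquad jfj^\dagger=(j\epsilon)^\dagger .
\]
Duality acts on $\Hom(A,D_A[1])=K^{d-1}(A)$ as an $A$-linear bijection, so $(j\epsilon)^\dagger$ is a generator. As $H^1(j)$ is bijective, both $H^0(f)$ and $H^0(f^\dagger)$ map $H^0(B)$ onto $H^1(W)$.

Complete $f$ to a triangle and dualize it:
\[
W\longrightarrow M\longrightarrow B\xrightarrow{\ f\ }W[1],
\qquad
W\longrightarrow M^\dagger\longrightarrow B\xrightarrow{\ f^\dagger\ }W[1].
\]
The long exact sequences show that $M$ and $M^\dagger$ lie in $D^{\leq0}$. Duality sends $D^{\leq0}$ into $D^{\geq0}$, so both are modules. Thus $K^i(M)=0$ for $i\neq d$. Finally, let $\mathfrak p$ be a prime with $\dim A/\mathfrak p=d$. Then $K^i(A)_{\mathfrak p}=0$ for $i<d$, so $M_{\mathfrak p}$ surjects onto $B_{\mathfrak p}=A_{\mathfrak p}$. Hence $M\neq0$, and $M$ is maximal Cohen--Macaulay.
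\end{proof}

\subsection{Deformation of the canonical module}

\begin{proof}[Proof of Theorem \ref{canonical}]
Choose a complete regular local subring $(S,\n)$ over which $A$ is finite. Then $\omega:=\omega_A=\Hom_S(A,S)$ is a reflexive $S$-module of projective dimension at most $1$, and
\[
C:=K^{d-1}(\omega)=\Ext^1_S(\omega,S).
\]
We may assume that $C\neq0$. Its support has codimension at least $3$, since $\omega$ is reflexive. Let $V$ be the complement of this support in $\operatorname{Spec}S$. Then $H^0(V,\OO_V)=S$ and $H^1(V,\OO_V)=0$.

The $S$-reflexive hull $\Hom_S(\omega,S)$ of $A$ is a commutative $A$-algebra. Let $\mc A$ be its sheaf on $V$, which is locally free over $\OO_V$. Dualizing a resolution $0\to S^a\to S^b\to\omega\to0$ gives an exact sequence
\begin{equation}\label{resolution}
0\longrightarrow\mc A\longrightarrow\OO_V^{b}\longrightarrow\OO_V^{a}\longrightarrow0 .
\end{equation}
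It has three consequences.
\begin{enumerate}
\item[(a)] There is an $A$-linear isomorphism $H^1(V,\mc A)\cong C$. In the same way, $H^1(V,\mc{H}om(N,\OO_V))\cong\Ext^1_S(N,S)$, naturally in $N$, for every finitely generated $S$-module $N$ of projective dimension at most $1$ which is locally free on $V$.
\item[(b)] If $\dim C\leq d-4$, then $H^2(V,\mc A)\subseteq H^2(V,\OO_V)^b=0$.
\item[(c)] A class in $\Ext^1_V(\mc A,\OO_V)$ is zero if its Yoneda product with every class in $H^1(V,\mc A)$ is zero. Indeed, the product with the class of \eqref{resolution} embeds $\Ext^1_V(\mc A,\OO_V)$ in $H^2(V,\OO_V)^a$.
\end{enumerate}

Represent a generator $\xi$ of $H^1(V,\mc A)$ by a \v Cech cocycle $(\xi_{ij})$ on an affine cover, and let $s$ be a variable. The cocycle $(1+s\xi_{ij})$ of units modulo $s^2$ lifts compatibly modulo every power of $s$. If $\mathbb Q\subset A$, take $\exp(s\xi_{ij})$. Otherwise the successive obstructions lie in $H^2(V,\mc A)$, which is zero by (b). We obtain invertible $\mc A[s]/(s^n)$-modules $\mc L_n$, with $\mc L_1=\mc A$, and exact sequences
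\begin{equation}\label{Ln}
0\longrightarrow\mc L_n\xrightarrow{\ s\ }\mc L_{n+1}\longrightarrow\mc A\longrightarrow0 .
\end{equation}
The connecting map sends $1\in H^0(V,\mc A)$ to a class of $H^1(V,\mc L_n)$ whose reduction modulo $s$ is $\pm\xi$. Since $\xi$ is a generator, $H^1(V,\mc L_n)\to H^1(V,\mc A)$ is surjective for every $n$. For the same reason $H^1(V,\mc L_1)\to H^1(V,\mc L_2)$ is zero, so
\begin{equation}\label{killed}
s\,H^1(V,\mc L_2)=0 .
\end{equation}

Set $N_n=\Hom_V(\mc L_n,\OO_V)$, so that $N_1=\omega$. Let $e_n\in\Ext^1_V(\mc A,\mc L_n)$ be the class of \eqref{Ln}. There is an exact sequence
\[
0\longrightarrow\omega\longrightarrow N_{n+1}\longrightarrow N_n
\xrightarrow{\ \phi\mapsto\phi e_n\ }\Ext^1_V(\mc A,\OO_V).
\]
Every $\eta\in H^1(V,\mc A)$ lifts to $H^1(V,\mc L_{n+1})$, so $e_n\eta=0$. By (c), the last map is zero, and $N_{n+1}\to N_n$ is surjective. Multiplication by $s^n$ on $N_{n+1}$ is the composite $N_{n+1}\twoheadrightarrow N_1=\omega\hookrightarrow N_{n+1}$. It follows that $N=\varprojlim N_n$ is a finitely generated $A[[s]]$-module with $N/s^nN=N_n$, and that its $s$-adic associated graded module is $\omega[s]$. In particular $s$ is regular on $N$, and $N$ has projective dimension at most $1$ over $S[[s]]$.

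Let $E=\Ext^1_{S[[s]]}(N,S[[s]])$ and $S_2=S[s]/(s^2)$. Since $S_2\cong\Hom_S(S_2,S)$, statement (a) gives
\[
E/s^2E\cong\Ext^1_{S_2}(N_2,S_2)\cong\Ext^1_S(N_2,S)\cong H^1(V,\mc L_2).
\]
By \eqref{killed} we have $sE=s^2E$, so $sE=0$ by Nakayama's lemma. Therefore $N$ becomes free, of some rank $r>0$, over the localization $S'$ of $S[[s]]$ at $\n S[[s]]$. The action of $A$ gives an $S$-algebra homomorphism $A\to M_r(S')$.

It remains to descend to $S$. The map $S\to S'$ is regular because $S$ is excellent. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $S'$ is a filtered colimit of smooth $S$-algebras. Hence there is a homomorphism $A\to M_r(\Lambda)$ for some smooth $S$-algebra $\Lambda$ mapping to $S'$. The ring $\Lambda/\n\Lambda$ is nonzero and smooth over $S/\n$, so it has a point over a finite separable extension of $S/\n$. This point lifts to a map $\Lambda\to S''$ with $S''$ local and finite \'etale over $S$. Then $(S'')^r$ is an $A$-module which is finite and free over $S$, and hence maximal Cohen--Macaulay.
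\end{proof}

\begin{proof}[Proof of Corollary \ref{borderline}]
Dualizing the triangle $\omega_A\to D_A\to K^t(A)[t-d]\to\omega_A[1]$ gives
\[
K^{d-j}(\omega_A)\cong K^{t-j-1}(K^t(A))\qquad\text{for }j\geq1 .
\]
These modules vanish for $j\geq2$. For $j=1$ we get a cyclic module of dimension at most $t-2\leq d-4$. So Theorem \ref{canonical} applies. For the special cases, note that $K^{t-2}(A/I)\cong A/I$ if $A/I$ is Gorenstein of dimension $t-2$, and that $K^0(K^2(A))$ is a quotient of $H^2_\m(A)$.
\end{proof}

\section{Examples of Pinched Section Rings}

In this section we work over $\C$ and prove Theorem \ref{main}(2).

\subsection{An obstruction for nonnormal cones}

Let $S=\C[[x_0,x_1,x_2]]$, with maximal ideal $\n$, and write $\C[x]=\C[x_0,x_1,x_2]$. A decreasing filtration $(F^n)_{n\in\mathbb Z}$ of a finitely generated $S$-module $M$ is \emph{stable} if $F^n=M$ for $n\ll0$ and $\n F^n\subseteq F^{n+1}$ for all $n$, with equality for $n\gg0$. By the Artin--Rees lemma, it induces a stable filtration on every submodule. We write $p_G$ for the Hilbert polynomial of a finitely generated graded $\C[x]$-module $G$.

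\begin{lemma}\label{nonnegative}
If $F$ is a stable filtration of a finite free $S$-module $M$, then $p_{\gr_FM}(0)\geq0$.
\end{lemma}

\begin{proof}
Let $N=\gr_\n M=\C[x]^b$, and let $N^j_i$ be the image of $F^{i+j}\cap\n^iM$ in $N_i$. The modules $N^j=\bigoplus_iN^j_i$ form a decreasing chain of graded submodules of $N$. By stability, $N^j=N$ for $j\ll0$ and $N^j=0$ for $j\gg0$. Filtering $F^n/F^{n+1}$ by the images of the modules $F^n\cap\n^iM$ gives
\[
\dim F^n/F^{n+1}=\sum_j\dim\,(N^j/N^{j+1})_{n-j}.
\]
Let $\mc N^j\subseteq\OO_{\PP^2}^b$ be the sheaf of $N^j$, and put $\mc C^j=\OO^b_{\PP^2}/\mc N^j$. Choose a line $\ell$ containing no associated point of any $\mc C^j$. Summation by parts gives
\begin{align*}
p_{\gr_FM}(0)&=\sum_j\Bigl(\chi(\mc N^j(-j))-\chi(\mc N^{j+1}(-j))\Bigr)\\
&=\chi(\OO_{\PP^2}(-1)^b)+\sum_{j\leq1}\chi\bigl(\mc C^j|_\ell(1-j)\bigr)-\sum_{j\geq2}\chi\bigl(\mc N^j|_\ell(1-j)\bigr).
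\end{align*}
The first term is zero. For $j\leq1$, the sheaf $\mc C^j|_\ell(1-j)$ is globally generated, so its $H^1$ vanishes. For $j\geq2$, the sheaf $\mc N^j|_\ell(1-j)\subseteq\OO_\ell(1-j)^b$ has no sections. The assertion follows.
\end{proof}

For the full section ring of a polarized surface $(Y,H)$, a maximal Cohen--Macaulay module forces $\sigma(Y)\leq H^2$. This is proved in \cite{Anghel} for graded modules and in \cite[Thm.~4.1]{AC} over the completion, following \cite{Chen,OpenAI}. The next proposition allows the ring to be pinched along a curve. The use of Bogomolov's inequality comes from these papers, and the modification of filtrations in Step 1 is the elementary transformation of \cite{ChenSun}, as used in \cite{Chen,OpenAI}.

\begin{proposition}\label{obstruction}
Let $Y$ be a smooth connected projective surface, $H$ an ample divisor, and $T=\bigoplus_{m\geq0}H^0(Y,mH)$. Let $x_0,x_1,x_2\in T_1$ have no common zero. Let $D\subset Y$ be a smooth connected curve of genus $g$, and let $\mathfrak c\subset T$ be a homogeneous ideal with associated sheaf $\OO_Y(-D)$. Let $T'$ be a graded ring with $\C[x]+\mathfrak c\subseteq T'\subseteq T$. If $\widehat{T'}$ has a maximal Cohen--Macaulay module, then
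\[
\sigma(Y)\leq\frac{(H^2+2D\cdot H)^2}{H^2}+16g .
\]
\end{proposition}

\begin{proof}
The $x_i$ define a finite map $\rho\colon Y\to\PP^2$. The domains $\widehat{T'}\subseteq\widehat T$ are finite over $S$ and have the same fraction field. Let $M$ be a maximal Cohen--Macaulay $\widehat{T'}$-module. It is free over $S$. Put $\widetilde M=\widehat TM\subset M\otimes_S\operatorname{Frac}S$. This is a finitely generated torsion-free $\widehat T$-module, and $\mathfrak c\widetilde M\subseteq M$.

For a torsion-free sheaf $\mc G\neq0$ on $Y$, put
\[
\theta(\mc G)=\Bigl(\frac{c_1(\mc G)}{\rk\mc G}-\frac{K_Y}2\Bigr)\cdot H .
\]
By Riemann--Roch,
\begin{equation}\label{difference}
\chi(\mc G(nH))-\chi(\mc G((n-1)H))=\rk\mc G\cdot\bigl(\theta(\mc G)+(n-\tfrac12)H^2\bigr).
\end{equation}
If $\mc G$ is slope semistable of rank $r$, then $2rc_2-(r-1)c_1^2\geq0$ by Bogomolov's inequality \cite[Thm.~3.4.1]{HL}. Riemann--Roch and the Hodge index theorem then give
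\begin{equation}\label{bogomolov}
\frac{\chi(\mc G)}{r}\leq\frac12\Bigl(\frac{c_1(\mc G)}r-\frac{K_Y}2\Bigr)^2-\frac{\sigma(Y)}8\leq\frac{\theta(\mc G)^2}{2H^2}-\frac{\sigma(Y)}8 .
\end{equation}

\emph{Step 1: choice of a filtration.}
Call a stable filtration $F$ of $\widetilde M$ \emph{admissible} if $T_aF^n\subseteq F^{n+a}$ for all $a,n$ and $\gr_F\widetilde M$ is torsion-free over $T$. An embedding of $\widetilde M$ in a finite free $\widehat T$-module induces such a filtration. By Lemma \ref{nonnegative}, we can choose an admissible $F$ which minimizes the integer $p_{\gr_FM}(0)$, where $M$ has the induced filtration. Put
\[
P=\gr_F\widetilde M,\qquad Q=\gr_FM,\qquad\text{so that}\quad\mathfrak cP\subseteq Q\subseteq P .
\]
Let $\mc P$ be the torsion-free sheaf on $Y$ associated to $P$, and let $r>0$ be its rank.

A saturated subsheaf $\mc G\subseteq\mc P$ comes from a graded $T$-submodule $G\subseteq P$ with $P/G$ torsion-free. Let $F_1^n$ be the preimage of $G_n$ in $F^n$. The filtration $F_1$ is stable, since its Rees module is a submodule of that of $F$. It is admissible because of the exact sequence
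\[
0\longrightarrow(P/G)(1)\longrightarrow\gr_{F_1}\widetilde M\longrightarrow G\longrightarrow0 .
\]
With $G'=G\cap Q$, the same sequence for $M$ gives
\[
p_{\gr_{F_1}M}(n)=p_{G'}(n)+p_{Q/G'}(n+1).
\]
Shifts of $F_1$ are admissible too. So the values of this polynomial at $n=-1$ and $n=0$ are at least $p_Q(0)$. Writing $\nabla p(n)=p(n)-p(n-1)$, we obtain
\[
\nabla p_{G'}(0)\leq0,\qquad \nabla p_{Q/G'}(1)\geq0 .
\]
The inclusions $\mathfrak cG\subseteq G'$ and $Q/G'\subseteq P/G$ have cokernels of dimension at most $2$, and for such a module $\nabla p$ is a nonnegative constant. Hence $\nabla p_{\mathfrak cG}(0)\leq0$ and $\nabla p_{P/G}(1)\geq0$. The sheaf of $\mathfrak cG$ is $\mc G(-D)$, so \eqref{difference} gives
\begin{equation}\label{slopes}
\theta(\mc G)\leq\beta:=\tfrac12H^2+D\cdot H\quad\text{if }\mc G\neq0,
\qquad
\theta(\mc P/\mc G)\geq-\tfrac12H^2\quad\text{if }\mc G\neq\mc P .
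\end{equation}

Now let $\mc P'$ be any coherent $\OO_Y$-module with $\mc P(-D)\subseteq\mc P'\subseteq\mc P$. By \eqref{slopes}, its nonzero subsheaves have $\theta\leq\beta$. A nonzero torsion-free quotient of $\mc P'$ contains a quotient of $\mc P(-D)$ of the same rank, so it has $\theta\geq-\beta$. Thus all Harder--Narasimhan factors of $\mc P'$ satisfy $|\theta|\leq\beta$, and \eqref{bogomolov} yields
\begin{equation}\label{upper}
\chi(\mc P')\leq r\Bigl(\frac{\beta^2}{2H^2}-\frac{\sigma(Y)}8\Bigr).
\end{equation}

\emph{Step 2: comparison along $D$.}
The sheaf $\mc V=\mc P/\mc P(-D)$ has rank $r$ on $D$. Let $\mc V_+\subseteq\mc V$ be the preimage of the part of slope $\geq0$ in the Harder--Narasimhan filtration of $\mc V/\text{torsion}$. Then
\[
H^0(\mc V/\mc V_+)=0,\qquad h^1(\mc V_+)\leq2gr .
\]
The second statement holds because the twist of $\mc V_+/\text{torsion}$ by an effective divisor of degree $2g$ has all slopes greater than $2g-2$, and so has no $H^1$.

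Take for $\mc P'$ the preimage of $\mc V_+$ in $\mc P$. Let $\mc Q$ be the sheaf of $Q$ on $\PP^2$, so that $\rho_*(\mc P(-D))\subseteq\mc Q\subseteq\rho_*\mc P$. Put $\mc Q'=\mc Q\cap\rho_*\mc P'$. The sheaf $\mc Q/\mc Q'$ embeds in $\rho_*(\mc V/\mc V_+)$, and $\rho_*\mc P'/\mc Q'$ is a quotient of $\rho_*\mc V_+$. Both are supported on a curve, so
\[
\chi(\mc Q/\mc Q')\leq0,\qquad\chi(\rho_*\mc P'/\mc Q')\geq-2gr .
\]
By Lemma \ref{nonnegative} and \eqref{upper},
\[
0\leq\chi(\mc Q)\leq\chi(\mc Q')\leq\chi(\mc P')+2gr\leq r\Bigl(\frac{\beta^2}{2H^2}-\frac{\sigma(Y)}8+2g\Bigr).
\]
This is the required inequality.
\end{proof}

\subsection{Rings with one deficiency module}

We need surfaces of large signature on which no positive multiple of the polarization has second cohomology.

\begin{lemma}\label{surfaces}
There are constants $\sigma_1,\delta,\kappa>0$ with the following property. For every $N\geq1$ there is a smooth connected projective surface $Z$ with an ample, globally generated divisor $h$ such that
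\[
\sigma(Z)=N\sigma_1,\qquad h^2=\delta,\qquad K_Z\cdot h\leq N\kappa,\qquad H^2(Z,mh)=0\ \text{ for }m\geq1 .
\]
\end{lemma}

\begin{proof}
Kodaira \cite{Kodaira} constructed a smooth connected projective surface $Z_1$ of signature $\sigma_1>0$, with a finite map to a product $C\times C'$ of smooth curves, such that $Z_1\to C$ is smooth with connected fibres. Let $\gamma$ be the genus of the fibres. For any smooth fibration of a surface over a curve, multiplicativity of the Euler number shows that $3\sigma$ is the square of the relative canonical class.

Choose a nonconstant rational function $\phi$ on $C$ with simple zeros and poles, and let $a$ be its degree. Let $C_N\to C$ be the connected cover of degree $N$ given by $y^N=\phi$. Then $y\colon C_N\to\PP^1$ has degree $a$, and $g(C_N)=O(N)$ by the Hurwitz formula. The surface $Z=Z_1\times_CC_N$ is smooth and connected. Its relative canonical class is pulled back from $Z_1$, so $\sigma(Z)=N\sigma_1$.

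Fix a very ample divisor $\ell$ on $C'$ whose pullback has degree $\lambda>2\gamma-2$ on the fibres of $Z_1\to C$. Let $h$ be the pullback of $\OO(1)\boxtimes\OO(\ell)$ under the finite map $Z\to\PP^1\times C'$. It is ample and globally generated. Numerically $h=aF+\ell$, where $F$ is a fibre of $Z\to C_N$. Hence $h^2=2a\lambda$, and
\[
K_Z\cdot h=a(2\gamma-2)+N(K_{Z_1/C}\cdot\ell)+(2g(C_N)-2)\lambda=O(N).
\]
For $m\geq1$ we have $(K_Z-mh)\cdot F<0$, so $H^2(Z,mh)=0$ by Serre duality.
\end{proof}

Fix $c\geq1$. Let $(Z,h)$ be as in Lemma \ref{surfaces}, and let $e\geq1$. Three sections of $h$ without common zero give a finite map $\pi\colon Z\to\PP^2$. The trace splits the vector bundle $\mc E=\pi_*\OO_Z$ as $\OO_{\PP^2}\oplus\mc T$. Let $u,v,w_1,\dots,w_{c-1}$ be coordinates on $\PP^c$, and set
\[
X=Z\times\PP^c,\qquad P=\PP^2\times\PP^c,\qquad\OO_P(1)=\OO(1)\boxtimes\OO(e).
\]
The direct image of $\OO_X$ on $P$ is $\mc E\boxtimes\OO$. Let $\mc R$ be the subalgebra which is the sum of $\OO_P$ and the ideal of the divisor $\Delta=\{u=0\}\subset X$. Thus
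\[
\mc R\cong\OO_P\oplus\bigl(\mc T\boxtimes\OO(-1)\bigr).
\]
The \emph{pinched section ring}
\[
R=\bigoplus_{m\geq0}H^0(P,\mc R(m))
\]
is a finitely generated graded domain of dimension $c+3$. Let $\m=R_+$.

\begin{proposition}\label{pinched}
We have $H^i_\m(R)=0$ for $i\neq2,c+3$, and $H^2_\m(R)$ has finite length. If $e>8c\kappa/\sigma_1$ and $N$ is sufficiently large, then $\widehat R$ has no maximal Cohen--Macaulay module.
\end{proposition}

\begin{proof}
Since $\mc R(m)$ has no sections for $m<0$, we have $H^0_\m(R)=H^1_\m(R)=0$. For $i\geq1$ we have $H^{i+1}_\m(R)=\bigoplus_mH^i(P,\mc R(m))$. The sheaves $\OO_P(m)$ have no intermediate cohomology. We apply the K\"unneth formula to the other summand, $\mc T(m)\boxtimes\OO(em-1)$. For $m<0$ it has cohomology only in degree $c+2$, by Kodaira vanishing on $Z$. For $m=0$ it has no cohomology. For $m>0$ it has cohomology only in degrees $0$ and $1$, by Lemma \ref{surfaces}, and only in degree $0$ if $m\gg0$. This proves the first assertion.

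Let $\xi$ be the hyperplane class of $\PP^c$, and let $H=h+e\xi$ be the pullback of $\OO_P(1)$ to $X$. Choose general sections $y_1,\dots,y_c,x_0,x_1,x_2$ of $\OO_P(1)$. They form a system of parameters of $R$. By Bertini's theorem and ampleness, $Y=\{y_1=\dots=y_c=0\}\subset X$ is a smooth connected surface, and $D=Y\cap\Delta$ is a smooth connected curve. Let $g$ be the genus of $D$.

Let $T$ be the section ring of $(Y,H|_Y)$, and let $T'$ be the image of $R$ in $T$. Since $R_m\supseteq H^0(X,mH-\Delta)$, Serre vanishing shows that $T'$ contains $\mathfrak c=\bigoplus_{m\geq n}H^0(Y,mH-D)$ for some $n$. The map from $\mc R/(y)\mc R$ to the direct image of $\OO_Y$ is an isomorphism outside the curve $\{u=y_1=\dots=y_c=0\}$. Hence the kernel of $R/(y)R\to T'$ is a torsion $\C[x]$-module.

Suppose that $M$ is a maximal Cohen--Macaulay $\widehat R$-module. Then $M/(y)M$ is nonzero and free over $S$, so this kernel acts on it as zero. Thus $M/(y)M$ is a maximal Cohen--Macaulay $\widehat{T'}$-module, and Proposition \ref{obstruction} applies.

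We now fix $e$ and let $N$ grow. Intersection numbers involving only $h$ and $\xi$ do not depend on $N$. This includes $(H|_Y)^2$ and $D\cdot H$. The class $c_1^2-2c_2$ is additive in exact sequences, so the normal bundle sequence and adjunction give
\begin{align*}
3\sigma(Y)&=3e^c\sigma(Z)+\bigl((c+1)\xi^2-cH^2\bigr)\cdot H^c=3e^cN\sigma_1+O(1),\\
2g-2&=(K_Z-c\xi+cH)\cdot\xi\cdot H^c=ce^{c-1}K_Z\cdot h+O(1).
\end{align*}
Proposition \ref{obstruction} therefore implies
\[
e^{c-1}(e\sigma_1-8c\kappa)N\leq O(1).
\]
This is false for large $N$ when $e>8c\kappa/\sigma_1$.
\end{proof}

\subsection{A Cohen--Macaulay quotient of dimension two}

The pinching has a second use. The divisor $\Delta$ has been mapped onto $\PP^2\times\PP^{c-1}$, and this lets us replace finitely many coefficient sheaves of an ideal of $\mc R$ by sums of line bundles on $\PP^2$. Geometrically, we start from a union of thickened lines and attach thickened plane curves, in the spirit of basic double linkage \cite{LR}.

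\begin{proposition}\label{curve}
There is a homogeneous ideal $J\subset R$ such that $H^2_\m(J)=0$ and $R/J$ is Cohen--Macaulay of dimension $2$ and generically Gorenstein.
\end{proposition}

\begin{proof}
Let $q\colon P\to\PP^2$ be the projection. On the chart $v\neq0$ we set $v=1$ and regard sheaves as modules over $\OO_{\PP^2}[u,w_1,\dots,w_{c-1}]$. With $\mu$ running over the monomials in $u,w_1,\dots,w_{c-1}$, we have
\[
\mc R|_{v\neq0}=\bigoplus_\mu\mc E_\mu\,\mu,\qquad
\mc E_\mu=\begin{cases}\mc E,&u\mid\mu,\\ \OO_{\PP^2},&u\nmid\mu,\end{cases}
\qquad
q_*(\mc R(m))=\bigoplus_{\deg\mu\leq em}\mc E_\mu(m).
\]

\emph{Step 1: thickened lines.}
Choose $m_1\geq1$ with $H^1(\mc E(m))=0$ for $m\geq m_1$, and put $m_0=cm_1$. Let $\Xi\subset Z$ be a set of $h^0(Z,m_0h)$ general points, and let $\mc I\subset\mc E$ be the direct image of its ideal sheaf. Then $\pi$ is injective on $\Xi$. Evaluation at $\Xi$ is bijective on $H^0(Z,m_0h)$, so
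\begin{equation}\label{points}
H^0(\mc I(m))=0\quad\text{for }m\leq m_0,\qquad H^1(\mc I(m))=0\quad\text{for }m\geq m_0 .
\end{equation}
Let $\Lambda\subseteq\PP^c$ be the complete intersection curve defined by $w_1^{em_1},\dots,w_{c-1}^{em_1}$; if $c=1$, then $\Lambda=\PP^1$. The subscheme $\Gamma=\Xi\times\Lambda$ of $X$ embeds in $P$, so $\mc R\to\OO_\Gamma$ is surjective. Let $\mc J^0$ be its kernel.

Call a monomial \emph{small} if the exponent of each $w_i$ in it is less than $em_1$. Then
\[
\mc J^0|_{v\neq0}=\bigoplus_\mu\mc I^0_\mu\,\mu,\qquad
\mc I^0_\mu=\begin{cases}\mc I\cap\mc E_\mu,&\mu\text{ small},\\ \mc E_\mu,&\text{otherwise}.\end{cases}
\]
Since $v$ is a nonzerodivisor on $\OO_\Gamma$, we have $q_*(\mc J^0(m))=\bigoplus_{\deg\mu\leq em}\mc I^0_\mu(m)$.

The curve $\Lambda$ is arithmetically Cohen--Macaulay, so $q_*(\mc R(m))\to q_*(\OO_\Gamma(m))$ is surjective for all $m$. Hence $R^1q_*(\mc J^0(m))$ embeds in $R^1q_*(\mc R(m))$. The latter sheaf is zero for $m\geq0$, and is a sum of copies of $\OO(m)$ and $\mc T(m)$ for $m<0$. Therefore
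\begin{equation}\label{R1}
H^0\bigl(R^1q_*(\mc J^0(m))\bigr)=0\qquad\text{for all }m .
\end{equation}

Let $\Sigma$ be the finite set of small monomials of degree at most $em_0$. It is closed under taking divisors, and it contains every small monomial not divisible by $u$. We claim that
\begin{align}
H^1(\mc I^0_\mu(m))&=0\qquad\text{if }\mu\notin\Sigma\text{ and }\deg\mu\leq em,\label{outside}\\
H^0(\mc I^0_\mu(m))&=0\qquad\text{if }\mu\in\Sigma\text{ and }\deg\mu>em.\label{inside}
\end{align}
In \eqref{outside}, if $\mu$ is not small, then $\mc I^0_\mu=\mc E_\mu$ and $m\geq m_1$. If $\mu$ is small, then $\mc I^0_\mu=\mc I$ and $m>m_0$, so \eqref{points} applies. In \eqref{inside} we have $\mc I^0_\mu\subseteq\mc I$ and $m<m_0$, and \eqref{points} applies again.

\emph{Step 2: thickened plane curves.}
Call an ideal $\mc J'=\bigoplus_\nu\mc I'_\nu\,\nu\subseteq\mc J^0|_{v\neq0}$, with coherent coefficients, \emph{allowed} if the following conditions hold:
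\begin{enumerate}
\item[(a)] $\mc I'_\nu=\mc I^0_\nu$ for $\nu\notin\Sigma$, and $\rk\mc I'_\nu=\rk\mc E_\nu$ for all $\nu$;
\item[(b)] at each codimension one point $\eta$ of $\PP^2$, the Artinian ring $\bigoplus_\nu(\mc E_\nu/\mc I'_\nu)_\eta$ is zero or Gorenstein.
\end{enumerate}
By (a), the ring in (b) is nonzero for only finitely many $\eta$. The ideal $\mc J^0|_{v\neq 0}$ is allowed, since for it all these rings are zero.

Let $\mc J'$ be allowed, let $\mu\in\Sigma$, and put $r=\rk\mc E_\mu$. Choose $a$ so that $\mc I'_\mu(a)$ is globally generated. A general map $\OO(-a)^r\to\mc I'_\mu$ is injective; let $\mc F$ be its image. The torsion-free sheaf $\mc I'_\mu$ is locally free outside a finite set. There, by Bertini's theorem for globally generated bundles, the determinant of the map defines a reduced divisor which contains none of finitely many prescribed curves. So we may assume that, at every codimension one point $\eta$ in the support of $\mc I'_\mu/\mc F$, this quotient has length one and $\mc J'_\eta$ is the unit ideal.

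Define $\mc J''=\bigoplus_\nu\mc I''_\nu\,\nu$ by
\[
\mc I''_\nu=\begin{cases}\{s\in\mc I'_\nu: s\,\mc E_{\mu/\nu}\subseteq\mc F\},&\nu\mid\mu,\\ \mc I'_\nu,&\nu\nmid\mu.\end{cases}
\]
This is an ideal satisfying (a). Since $\mc E_1=\OO_{\PP^2}$, we have $\mc I''_\mu=\mc F$. Outside the support of $\mc I'_\mu/\mc F$, the ideals $\mc J''$ and $\mc J'$ agree. At a codimension one point $\eta$ in that support, $\mc J''_\eta$ is the largest ideal contained in the kernel of the linear form
\[
\bigoplus_\nu(\mc E_\nu)_\eta\longrightarrow(\mc E_\mu/\mc F)_\eta\cong\C(\eta),
\]
where $\C(\eta)$ is the residue field of $\eta$. The quotient by $\mc J''_\eta$ is thus a finite-dimensional $\C(\eta)$-algebra with a linear form whose kernel contains no nonzero ideal. Such an algebra is Gorenstein. Hence $\mc J''$ is allowed.

Starting from $\mc J^0|_{v\neq0}$, perform this operation once for each $\mu\in\Sigma$, in order of nonincreasing degree. The operation at $\mu$ changes only the coefficients of divisors of $\mu$, so it preserves the coefficients already treated. We obtain an allowed ideal $\bigoplus_\mu\mc I_\mu\,\mu$ in which $\mc I_\mu$ is a sum of line bundles for every $\mu\in\Sigma$. In particular,
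\begin{equation}\label{split}
H^1(\mc I_\mu(m))=0\qquad\text{for all }\mu\in\Sigma\text{ and all }m .
\end{equation}
The quotient $\mc G=\bigoplus_{\mu\in\Sigma}\mc I^0_\mu/\mc I_\mu$ of $\mc J^0|_{v\neq0}$ is supported on the plane $\{u=w_1=\dots=w_{c-1}=0\}$, which is closed in $P$. Hence $\mc J=\ker(\mc J^0\to\mc G)$ is a coherent ideal of $\mc R$ on all of $P$.

The support of $\mc R/\mc J$ has dimension one. At the generic point of a one-dimensional component, $\mc R/\mc J$ is either a local ring of $\Gamma$ or one of the rings in (b). In both cases it is Gorenstein.

\emph{Step 3: cohomology.}
Apply $q_*$ to $0\to\mc J(m)\to\mc J^0(m)\to\mc G(m)\to0$. We get $q_*(\mc J(m))=\bigoplus_{\deg\mu\leq em}\mc I_\mu(m)$, which has no $H^1$ by \eqref{outside} and \eqref{split}. We also get an exact sequence
\[
0\longrightarrow\bigoplus_{\mu\in\Sigma,\ \deg\mu>em}(\mc I^0_\mu/\mc I_\mu)(m)\longrightarrow R^1q_*(\mc J(m))\longrightarrow R^1q_*(\mc J^0(m)).
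\]
The first term has no sections by \eqref{inside} and \eqref{split}, and the last has none by \eqref{R1}. The Leray spectral sequence now gives $H^1(P,\mc J(m))=0$ for every integer $m$.

Put $J=\bigoplus_mH^0(P,\mc J(m))\subset R$. Then $H^i_\m(J)=0$ for $i\leq2$. Together with $H^0_\m(R)=H^1_\m(R)=0$, this shows that the $2$-dimensional ring $R/J$ is Cohen--Macaulay. Its minimal primes therefore correspond to the one-dimensional components of the support of $\mc R/\mc J$. By Step 2, it is generically Gorenstein.
\end{proof}

\subsection{The quadratic extension}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose first that $t=2$. Put $c=d-3\geq1$, and choose $R$ as in Proposition \ref{pinched}, so that $\widehat R$ has no maximal Cohen--Macaulay module. Let $J$ be as in Proposition \ref{curve}, and put $B=(R/J)_\m$.

The canonical module of a generically Gorenstein Cohen--Macaulay ring is isomorphic to an ideal. If that ideal is proper, it has height one and a Gorenstein quotient \cite[Prop.~3.3.18]{BH}. We can make it proper by multiplying it by a nonzerodivisor in the maximal ideal. Apply this to $B$, and let $L\subset R_\m$ be the preimage of the resulting ideal.

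From now on $R$, $J$, $B$ and $L$ denote the completions. Thus $R$ is a complete local domain, $L/J\cong\omega_B$, and $R/L$ is Gorenstein of dimension one. The sequence $0\to J\to L\to\omega_B\to0$ gives an exact sequence
\[
B\cong K^2(\omega_B)\longrightarrow K^2(L)\longrightarrow K^2(J)=0 .
\]
So $K^2(L)$ is cyclic; let $\epsilon$ be a generator.

Let $\iota\colon L\to R$ be the inclusion. We have $K^i(R)=0$ for $i\neq2,d$ and $K^i(R/L)=0$ for $i\neq1$. It follows that $K^i(L)=0$ for $i\neq2,d$, and that the sequence
\[
0\longrightarrow K^2(R)\xrightarrow{\ \iota^*\ }K^2(L)\longrightarrow K^1(R/L)\longrightarrow0
\]
is exact. Since $K^1(R/L)\cong R/L$, the image of $\iota^*$ is $L\epsilon$. For $a\in L$, let $\lambda_a\colon R\to L$ be multiplication by $a$. Then $\iota^*\lambda_a^*\epsilon=a\epsilon$. As $\iota^*$ is injective, we conclude that
\begin{equation}\label{onto}
K^2(R)=\{\lambda_a^*\epsilon: a\in L\}.
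\end{equation}

Choose a nonzero homogeneous element $y$ of degree one. It is not a square in the fraction field of $R$, because the valuation given by the initial degree takes the value $1$ on it. Hence
\[
A=R\oplus Lz\subset R[z]/(z^2-y)
\]
is a domain. It is finite over $R$, so it is a complete local domain of dimension $d$. A maximal Cohen--Macaulay $A$-module would be maximal Cohen--Macaulay over $R$. Thus $A$ has none.

As $R$-modules, $K^i(A)=K^i(R)\oplus K^i(L)$, and this vanishes for $i\neq2,d$. Let $\mathrm{pr}_R$ and $\mathrm{pr}_L$ be the two projections of $A$. For $a\in L$, the composite of multiplication by $az$ with $\mathrm{pr}_L$ equals $\lambda_a\circ\mathrm{pr}_R$. By functoriality,
\[
az\cdot(0,\epsilon)=(\lambda_a^*\epsilon,0)\qquad\text{in }K^2(A).
\]
By \eqref{onto}, the element $(0,\epsilon)$ generates $K^2(A)$ over $A$. The $R$-submodule $K^2(R)$ has finite length, and it is nonzero because $R$ is not Cohen--Macaulay. Hence $\depth K^2(A)=0$. This proves the case $t=2$.

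For general $t$, let $A_0$ be the domain just constructed in dimension $d-t+2\geq4$, and put $A=A_0[[s_1,\dots,s_{t-2}]]$. Then
\[
K^{i+t-2}(A)\cong K^i(A_0)\otimes_{A_0}A\qquad\text{for all }i .
\]
So $K^i(A)=0$ for $i\neq t,d$, and $K^t(A)$ is cyclic of depth $t-2$. If $M$ were a maximal Cohen--Macaulay $A$-module, then $M/(s_1,\dots,s_{t-2})M$ would be one over $A_0$, which is impossible.
\end{proof}

\begin{remark}
The ring $\widehat R$ of Proposition \ref{pinched} satisfies all the hypotheses of Corollary \ref{borderline} for $t=2$ except cyclicity. So cyclicity cannot be omitted from Corollary \ref{borderline} or Theorem \ref{canonical} in any dimension $d\geq4$.

The domains of Theorem \ref{main}(2) have $\dim K^t(A)=t-1$ and do not satisfy $S_2$. We do not know whether there are examples in which $K^t(A)$ is cyclic of finite length. In particular, our results do not decide the case in which $K^t(A)$ has length one and $3\leq t\leq d-2$.
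\end{remark}

\end{document}
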